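\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\DA}{\mathbf{DA}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Log}[1]{\mathcal{L}og^{(#1)}}
\newcommand{\cLog}{\mathcal{L}og}
\newcommand{\pol}[1]{\mathrm{pol}^{(#1)}}
\newcommand{\one}[1]{\mathbf{1}^{(#1)}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\isom}{\cong}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
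\newtheorem{theorem}[defn]{Theorem}

\begin{document}
\title[Polylogarithm via the Poincar\'e lemma]{Polylogarithm for commutative group schemes via the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huber and Kings on the polylogarithm
classes of a smooth commutative group scheme, for motives and for sheaves. The
exponential identifies the homology of the motivic logarithm with a truncated
polynomial de Rham complex, and the Poincar\'e lemma does the rest.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The polylogarithm of a group scheme is an extension class singled out by its
residue. It was found by Deligne for the multiplicative group \cite{De} and by
Beilinson and Levin for elliptic curves \cite{BL}, and Wildeshaus extended it to
semiabelian schemes \cite{Wi}. Huber and Kings \cite{HK} defined it for every
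smooth commutative group scheme with connected fibres. They proved that it
exists, is unique and is functorial, for motives as well as for $\ell$-adic
sheaves, analytic sheaves and Hodge modules. The purpose of this note is a
simpler proof of their theorem.

We recall the statement. Let $\pi:G\to S$ be such a group scheme, of relative
dimension $d$, and let $j$ be the inclusion of the complement of the unit
section. Let $\sH$ be the relative first homology of $G$. The Kummer extension
$\Log1$ of $\bQ$ by $\pi^*\sH$ has symmetric powers $\Log n$, which form a
projective system $\cLog$. The theorem provides a unique compatible system
\[
\pol n\in\Ext^{2d-1}_S\bigl(\sH,R\pi_!Rj_*j^*\Log n(d)\bigr)
\]
whose residue is the inclusion of $\sH$ in $\bigoplus_{i\le n}\Sym^i\sH$. It is
natural in $G$ and $S$ and is preserved by realizations. There is a companion
statement for a function of degree zero on a scheme of torsion points. See
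Theorems \ref{thm:unit} and \ref{thm:divisor}.

All of this is formal once one has the vanishing theorem
\begin{equation}\label{eq:intro}
R\pi_!\cLog\isom\bQ(-d)[-2d].
\end{equation}
In \cite{HK}, formula \eqref{eq:intro} is proved for sheaves by a spectral
sequence. For motives it is proved only if $S$ has characteristic $0$ or $G$ is
affine, by an appeal to conservativity of realizations. The general motivic
polylogarithm is therefore constructed there by a second method, which
decomposes objects of a triangulated category into generalized eigenspaces for
multiplication by an integer.

Our observation is that \eqref{eq:intro} is the Poincar\'e lemma. Let $V$ be the
\'etale sheaf $T\mapsto G(T)\otimes\Q$ and let $x\in V(G)$ be its tautological
section. Written out, the motivic $\Log n$ is the complex of sheaves on $G$
\[
\Q\xrightarrow{\ x\ }V\xrightarrow{\ x\wedge\ }\Lambda^2V
\xrightarrow{\ x\wedge\ }\cdots\xrightarrow{\ x\wedge\ }\Lambda^nV .
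\]
Multiplication by $\exp(x)$ maps it to the de Rham complex
$\Sym V\otimes\Lambda^\bullet V$, cut off in degree $n$. The known description of
the motive of $G$ shows, term by term, that this truncated de Rham complex is
$R\pi_!\Log n(d)[2d]$. Contraction with the Euler vector field is then a chain
homotopy between the transition map and the projection to the constants. A chain
homotopy survives the passage to motives and to their realizations, so this one
computation serves all settings.

The proof needs no spectral sequence, no eigenspaces and no conservativity
theorem for motives. It also gives more: \eqref{eq:intro} holds for motives in
every characteristic, which was left open in \cite[Section 7.2]{HK}, and
functoriality in $G$ is not needed to characterize the classes.

Besides the six functors and the realizations, we use the description of the
motive of $G$ by Ancona, Huber and Pepin Lehalleur \cite{AHP} and the vanishing of
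$H^{-1}(S,\Q(0))$. These are inputs of \cite{HK} as well, and they concern
constant coefficients only. No result of \cite{HK} is assumed. Note that we
deduce the case of sheaves from that of motives, whereas \cite{HK} also has a
proof for sheaves that does not use motives.

\subsection*{Organization of the paper}
Section \ref{sec:setting} fixes notation and states the quoted results.
Section \ref{sec:log} recalls the logarithm, proves the elementary properties
needed to formulate the main result, and states the vanishing theorem.
Section \ref{sec:pol} deduces the main result from it. Section \ref{sec:comp}
relates the argument to the literature. The vanishing theorem is proved in
Section \ref{sec:vanishing}, which contains what is new in this note.

\subsection*{Acknowledgements}
The definitions, the statements of the main theorems and the plan of deducing
them from \eqref{eq:intro} are due to Huber and Kings, who build on Beilinson and
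Levin. The material of Sections \ref{sec:homology}, \ref{sec:deflog},
\ref{sec:funct} and \ref{sec:residue} is theirs, in a condensed form. Numbered
references to \cite{HK} and \cite{AHP} are to the arXiv versions.

\section{Setting and preliminaries}\label{sec:setting}

\subsection{Geometric situation}
Throughout, $\pi:G\to S$ is a smooth commutative group scheme, separated and of
finite type, with connected fibres of dimension $d$ and unit section $e$. We
denote by $\iota:D\to G$ a closed subscheme which is killed by some $N\ge1$ and
whose structure map $\pi_D:D\to S$ is \'etale. The inclusion of its complement is
$j$. The basic example is $D=e(S)$. For a homomorphism $\varphi:G_1\to G_2$ the
objects attached to $G_i$ carry the index $i$.

\subsection{The four settings}
The symbol $\D(X)$ stands for one of the following tensor triangulated
categories, with unit $\bQ$ and with its six functors.
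\begin{itemize}
\item \emph{Motivic}: $S$ is noetherian of finite dimension, and $\D(X)=\DA(X)$
consists of the \'etale motives without transfers with rational coefficients
\cite{Ay14,CD19}.
\item \emph{$\ell$-adic}: $S$ is of finite type over a regular noetherian scheme
of dimension at most $1$, the prime $\ell$ is invertible on $S$, and
$\D(X)=D^b_c(X,\Q_\ell)$ \cite{Ek}.
\item \emph{Analytic}: $S$ is separated of finite type over $\C$, and
$\D(X)=D^b_c(X^{\mathrm{an}},\Q)$.
\item \emph{Hodge}: $S$ is as in the analytic case, and $\D(X)$ is the bounded
derived category of mixed Hodge modules \cite{Sa}.
\end{itemize}
The last three are the \emph{sheaf theoretic} settings. In them a \emph{sheaf} is
an object in the heart of the constructible t-structure; for Hodge modules see
\cite[4.6]{Sa}. The forgetful functor from the Hodge to the analytic setting is
t-exact and conservative, hence faithful on sheaves. (For real Hodge modules,
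extend scalars in the analytic setting.)

In the motivic setting, let $\mathrm{Sh}(X)$ be the category of \'etale sheaves of
$\Q$-vector spaces on smooth $X$-schemes of finite type. By the construction of
$\DA(X)$ there is a triangulated tensor functor $D^b(\mathrm{Sh}(X))\to\DA(X)$.
It commutes with pull-back along smooth morphisms, which on sheaves is
restriction. We use the same letter for a complex and for its image.

On compact motives one has the $\ell$-adic realization $R_\ell$
\cite{Ay14,CD16} and the Betti realization $R_B$ \cite{Ay10}, for $S$ as in the
respective setting. They commute with the six functors. By a \emph{comparison
functor} we mean $R_\ell$, $R_B$, the forgetful functor on Hodge modules, or
pull-back along a morphism $S'\to S$ within one setting. All of them are
triangulated tensor functors commuting with $f^*$ and $Rf_!$.

\subsection{Homology with coefficients}\label{sec:homology}
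For $\pi_X:X\to S$ smooth put $\omega_X=\pi_X^!\bQ$, so that
$\pi_X^*B\otimes\omega_X\isom\pi_X^!B$ for $B\in\D(S)$. In particular
$\omega_G=\bQ(d)[2d]$ and $\omega_D=\bQ$. We write
\[
M(X,F)=R\pi_{X!}(F\otimes\omega_X),\qquad M(X)=M(X,\bQ).
\]
The functor $M(X,-)$ is left adjoint to $\pi_X^*$, and
$M(X,\pi_X^*B)=M(X)\otimes B$. A morphism $f:X\to Y$ of smooth $S$-schemes has a
trace
\[
\tr_f:Rf_!(f^*F\otimes\omega_X)=F\otimes Rf_!f^!\omega_Y\longrightarrow
F\otimes\omega_Y .
\]
It is natural in $F$ and compatible with composition and with comparison
functors. The induced map $M(X,f^*F)\to M(Y,F)$ is also denoted by $\tr_f$. For
$f=\pi_X$ it is the counit of the above adjunction.

Call $F\in\D(Y)$ \emph{unipotent} if it lies in the thick subcategory generated
by the objects $\pi_Y^*B$. Unipotent objects are closed under tensor products.

\begin{lemma}\label{lem:purity}
For unipotent $F$, the map $f^*F\otimes\omega_X\to f^!(F\otimes\omega_Y)$ adjoint
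to $\tr_f$ is an isomorphism.
\end{lemma}
\begin{proof}
The objects for which this holds form a thick subcategory. For $F=\pi_Y^*B$ the
target is $f^!\pi_Y^!B=\pi_X^!B$, and the map is the isomorphism
$\pi_X^*B\otimes\omega_X\isom\pi_X^!B$.
\end{proof}

\subsection{Results on motives}
Let $V=V_G\in\mathrm{Sh}(S)$ be the sheaf $T\mapsto G(T)\otimes\Q$. Its image in
$\DA(S)$ is called $M_1(G)$ in \cite{AHP}. The identity of $G$ gives a section
$x\in V(G)$. We regard its power $x^i$ as a morphism $\bQ\to\pi^*\Sym^iV$ on $G$.

\begin{theorem}[{\cite[Theorem 3.3, Proposition 2.7, Section 5]{AHP}}]
\label{thm:AHP}\leavevmode
\begin{enumerate}
\item The motive $V$ is compact. For every $k\ge2d$, the adjoints of
$x^0,\dots,x^k$ define an isomorphism $M(G)\to\bigoplus_{i=0}^k\Sym^iV$ in
$\DA(S)$.
\item For $f:S'\to S$, the natural map $f^*V_G\to V_{G\times_SS'}$ in $\DA(S')$
is an isomorphism.
\item The realizations $R_\ell V$ and $R_BV$ are concentrated in degree $-1$.
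\end{enumerate}
\end{theorem}

In \cite{AHP} the $i$-th component of the map in (1) is written by means of the
$i$-fold diagonal. Like the adjoint of $x^i$, it is induced by the map of sheaves
$\Q[G]\to\Sym^iV$, $[g]\mapsto g^i$. The sum there stops at the Kimura dimension
of $G$, which is at most $2d$ and beyond which the motives $\Sym^iV$ are zero.

We also use that
\begin{equation}\label{eq:negative}
\Hom_S(\bQ,\bQ[-1])=0.
\end{equation}
This is clear for sheaves, and it is \cite[Proposition 11.1]{Ay14} for motives.

\section{The logarithm}\label{sec:log}

\subsection{Definition of the logarithm}\label{sec:deflog}
In each setting we define an object $\sH\in\D(S)$, covariant in $G$ through maps
$\varphi_!$, and an exact triangle
\begin{equation}\label{eq:kummer}
\pi^*\sH\to\Log1\to\bQ\to\pi^*\sH[1]
\end{equation}
on $G$ with a splitting $\one1:\bQ\to e^*\Log1$.

In the motivic setting $\sH=V[-1]$, and $\Log1$ is the complex
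$[\Q\xrightarrow{x}\pi^*V]$ in degrees $0$ and $1$. Signs are chosen so that the
last arrow of \eqref{eq:kummer} is $x$. By Theorem \ref{thm:AHP}(2), the pull-back
of $\Log1$ along any $g:T\to G$ is
\begin{equation}\label{eq:pullback}
g^*\Log1=[\Q\xrightarrow{\ g\ }V_{G\times_ST}].
\end{equation}
For $g=e$ the differential is zero, and $\one1$ is the inclusion of $\Q$.

In the sheaf theoretic settings $\sH=H^{-1}M(G)=R^{2d-1}\pi_!\bQ(d)$. For a sheaf
$\sF$ on $S$, a \emph{rigidified extension} is an extension of $\bQ$ by
$\pi^*\sF$ with a splitting of its pull-back along $e$. Its class is adjoint to a
map $M(G)\to\sF[1]$. Applying $H^{-1}$ gives a map $\sH\to\sF$, which we call its
\emph{invariant}.

\begin{lemma}\label{lem:rigid}
Every map of sheaves $\sH\to\sF$ is the invariant of a rigidified extension,
which is unique up to unique isomorphism.
\end{lemma}
\begin{proof}
The fibres of $G$ are connected, so $e$ gives a decomposition
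$M(G)=\bQ\oplus\tau_{\le-1}M(G)$. By adjunction,
\[
\Hom_G(\bQ,\pi^*\sF)=\Hom_S(\bQ,\sF),\qquad
\Ext^1_G(\bQ,\pi^*\sF)=\Ext^1_S(\bQ,\sF)\oplus\Hom_S(\sH,\sF),
\]
where the maps to $\Hom_S(\bQ,\sF)$ and $\Ext^1_S(\bQ,\sF)$ are $e^*$. The second
formula classifies the extensions that split along $e$. The first shows that the
automorphisms of such an extension permute its splittings simply transitively.
\end{proof}

We let $(\Log1,\one1)$ be the rigidified extension with invariant $\id_{\sH}$.

\begin{defn}
In every setting put $\Log n=\Sym^n\Log1$ and $\one n=(\one1)^n/n!$. The
\emph{transition map} $t:\Log{n+1}\to\Log n$ is given by the derivation of the
symmetric algebra which extends $\Log1\to\bQ$.
\end{defn}

These are the definitions of \cite{HK}, with the factor $1/n!$ written out as in
\cite{Ki16} so that $t\one{n+1}=\one n$. The objects $\Log n$ are unipotent, and
compact in the motivic setting. We have
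\begin{equation}\label{eq:fibre}
e^*\Log n=\bigoplus_{i=0}^n\one{n-i}\cdot\Sym^i\sH\isom\bigoplus_{i=0}^n\Sym^i\sH,
\end{equation}
and on these objects $t$ is the projection which omits the last summand.

\subsection{Functoriality and splitting principle}\label{sec:funct}

\begin{lemma}\label{lem:funct}
\begin{enumerate}
\item A homomorphism $\varphi:G_1\to G_2$ induces a map
$\varphi_\#:\Log1_{G_1}\to\varphi^*\Log1_{G_2}$ which is $\varphi_!$ on $\sH$ and
the identity on $\bQ$, and which preserves $\one1$. These maps are compatible
with composition.
\item Comparison functors preserve \eqref{eq:kummer}, $\one1$, $\varphi_!$ and
$\varphi_\#$.
\item For $N\ge1$ the map $[N]_\#$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
For motives, $\varphi_\#$ is the map of complexes $(\id,\varphi)$, and both (1)
and compatibility with base change are read off from \eqref{eq:pullback}.

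For sheaves, $\varphi^*\Log1_{G_2}$ and the push-out of $\Log1_{G_1}$ along
$\varphi_!$ both have invariant $\varphi_!$. By Lemma \ref{lem:rigid} there is
exactly one map $\varphi_\#$ as in (1). The invariant commutes with base change
and with the forgetful functor. Hence uniqueness gives compatibility with these
functors and with composition.

Let $R$ be $R_\ell$ or $R_B$. By Theorem \ref{thm:AHP}(3), $R(\Sym^iV)$ is
concentrated in degree $-i$. So by Theorem \ref{thm:AHP}(1), the realization of
the adjoint $M(G)\to V$ of $x$ is an isomorphism on $H^{-1}$. It identifies
$R(V[-1])$ with the sheaf $\sH$, naturally in $G$. Then $R(\Log1)$ is a
rigidified extension with invariant $\id_\sH$, and uniqueness completes the proof
of (2).

Finally, $[N]_!$ is multiplication by $N$ on $V$, hence by (2) on $\sH$ in every
setting. This implies (3).
\end{proof}

The symmetric powers of $\varphi_\#$ commute with $t$ and are again written
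$\varphi_\#$.

Since $[N]\circ\iota=e\circ\pi_D$, the map $[N]_\#$ gives an isomorphism
$\iota^*\Log1\isom\pi_D^*e^*\Log1$. This is the \emph{splitting principle}. Let
$\one1_D:\bQ\to\iota^*\Log1$ be the section corresponding to $\pi_D^*\one1$, and
put $\one n_D=(\one1_D)^n/n!$. By Lemma \ref{lem:funct}(1), these sections do not
change when $N$ is replaced by a multiple. They are compatible with $t$ and with
comparison functors. If $\varphi$ restricts to $\psi:D_1\to D_2$, then
\begin{equation}\label{eq:sections}
\varphi_\#\circ\one n_{D_1}=\psi^*\one n_{D_2},
\end{equation}
because $\varphi$ commutes with $[N]$.

\subsection{Vanishing of cohomology}
Put
\[
K_n=M(G,\Log n)=R\pi_!\Log n(d)[2d].
\]
Let $\eps:K_n\to\bQ$ be adjoint to $t^n:\Log n\to\Log0=\bQ$, and let
$\sigma=\tr_e\circ\one n:\bQ\to K_n$. Then
\begin{equation}\label{eq:relations}
\eps\sigma=\id,\qquad\eps t=\eps,\qquad t\sigma=\sigma.
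\end{equation}

\begin{theorem}[Vanishing of cohomology]\label{thm:vanishing}
Let $c=2d+1$ in the Hodge setting and $c=1$ in the other three. For all $n\ge0$,
the map $t^c:K_{n+c}\to K_n$ is equal to $\sigma\eps$. In particular,
\eqref{eq:intro} holds as an isomorphism of pro-objects.
\end{theorem}

We prove this in Section \ref{sec:vanishing}.

\section{The polylogarithm}\label{sec:pol}
In this section the setting is arbitrary.

\subsection{Residue sequences}\label{sec:residue}
By Lemma \ref{lem:purity}, the localization triangle of $\Log n\otimes\omega_G$
takes the form
\begin{equation}\label{eq:loc}
\iota_!\iota^*\Log n\xrightarrow{\ \tr_\iota\ }\Log n\otimes\omega_G
\longrightarrow Rj_*j^*(\Log n\otimes\omega_G)\xrightarrow{\ +1\ }.
\end{equation}
Put $A_n=\pi_{D!}\iota^*\Log n$ and $P_n=R\pi_!Rj_*j^*\Log n(d)[2d-1]$. Applying
$R\pi_!$ gives the \emph{residue triangle}
\begin{equation}\label{eq:res}
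K_n[-1]\xrightarrow{\ \delta\ }P_n\xrightarrow{\ \res\ }A_n
\xrightarrow{\ \tr_\iota\ }K_n ,
\end{equation}
which is compatible with $t$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item If $\varphi:G_1\to G_2$ restricts to $\psi:D_1\to D_2$, it induces maps
$\varphi_\#:P_{1,n}\to P_{2,n}$ which commute with $t$ and satisfy
$\res\circ\varphi_\#=\tr_\psi\circ\varphi_\#\circ\res$.
\item Comparison functors preserve the triangles \eqref{eq:res} and their
transition maps.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider exact triangles $X\to Y\to Z$ and $X'\to Y'\to Z'$ with $j^*X=0$ and
$Z'$ in the image of $Rj_*$. Then $\Hom(X,Z'[k])=0$ for all $k$. By
\cite[1.1.9]{BBD}, any map $Y\to Y'$ extends to a unique morphism of triangles,
and each outer component is determined by its commutative square with $Y\to Y'$.

For (1), apply this to $R\varphi_!$ of \eqref{eq:loc} for $G_1$, to
\eqref{eq:loc} for $G_2$, and to the middle map $\tr_\varphi\circ\varphi_\#$.
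The left component is $\iota_{2!}(\tr_\psi\circ\varphi_\#)$, since
$\varphi\iota_1=\iota_2\psi$ and traces are compatible with composition. The right
component commutes with $t$ by uniqueness. Now apply $R\pi_{2!}$.

For (2), a comparison functor preserves the first arrow of \eqref{eq:loc} by
Lemma \ref{lem:funct}. By the same principle this identification extends uniquely
to the triangles, and the extension is an isomorphism.
\end{proof}

The uniqueness in this proof also shows that $\varphi_\#$ is the map of
\cite[Lemma 5.1.2]{HK}.

\subsection{The main result}
The following are Theorems 5.2.1 and 5.2.3 of \cite{HK}. There, property (c) is
one of the conditions that characterize the classes. Here it is a consequence of
(a) and (b).

\begin{theorem}[The unit section]\label{thm:unit}
Let $D=e(S)$.
\begin{enumerate}
\item There is exactly one system of classes
\[
\pol n\in\Hom_S(\sH,P_n)=\Ext^{2d-1}_S\bigl(\sH,R\pi_!Rj_*j^*\Log n(d)\bigr),
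\qquad n\ge0,
\]
with the following two properties:
\begin{enumerate}
\item $\res\circ\pol n$ is the inclusion of the summand $\sH$ in
\eqref{eq:fibre}, read as zero for $n=0$;
\item $t\circ\pol{n+1}=\pol n$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] $\varphi_\#\circ\pol n_{G_1}=\pol n_{G_2}\circ\varphi_!$ for every
homomorphism $\varphi:G_1\to G_2$.
\end{enumerate}
\item The classes commute with pull-back along any $S'\to S$.
\item For $S$ as in the $\ell$-adic setting, $R_\ell$ takes the motivic classes to
the $\ell$-adic ones.
\item For $S$ as in the analytic setting, $R_B$ takes the motivic classes to the
analytic ones.
\end{enumerate}
\end{theorem}

For general $D$, let $\bQ[D]^0$ be the group of maps $\alpha:\bQ\to\pi_{D!}\bQ$
with $\tr_{\pi_D}\circ\alpha=0$. If $\varphi$ restricts to $\psi:D_1\to D_2$ and
$\alpha\in\bQ[D_1]^0$, put $\varphi_!\alpha=\tr_\psi\circ\alpha\in\bQ[D_2]^0$.

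\begin{theorem}[A scheme of torsion points]\label{thm:divisor}
Let $\alpha\in\bQ[D]^0$.
\begin{enumerate}
\item There is exactly one system of classes
\[
\pol n_\alpha\in\Hom_S(\bQ,P_n)=\Ext^{2d-1}_S\bigl(\bQ,R\pi_!Rj_*j^*\Log n(d)\bigr),
\qquad n\ge0,
\]
with the following two properties:
\begin{enumerate}
\item the residue is $\alpha$ under the splitting principle, that is,
$\res\circ\pol n_\alpha=\pi_{D!}(\one n_D)\circ\alpha$;
\item $t\circ\pol{n+1}_\alpha=\pol n_\alpha$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] $\varphi_\#\circ\pol n_\alpha=\pol n_{\varphi_!\alpha}$ for every
homomorphism $\varphi:G_1\to G_2$ mapping $D_1$ into $D_2$ and every
$\alpha\in\bQ[D_1]^0$.
\end{enumerate}
\item Under the hypotheses of Theorem \ref{thm:unit}(2)--(4), base change,
$R_\ell$ and $R_B$ take $\pol n_\alpha$ to the class attached to the image of
$\alpha$.
\end{enumerate}
\end{theorem}

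\subsection{Proof of the main result}

\begin{prop}\label{prop:lift}
Let $B\in\D(S)$, and assume that $D=e(S)$ or $\Hom_S(B,\bQ[-1])=0$. Let
$r_n:B\to A_n$ be maps compatible with $t$ such that $\tr_{\pi_D}\circ r_0=0$.
Then there is exactly one compatible system $p_n:B\to P_n$ with
$\res\circ p_n=r_n$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:vanishing},
\[
\tr_\iota\, r_n=t^c\,\tr_\iota\, r_{n+c}=\sigma\eps\,\tr_\iota\, r_{n+c}
=\sigma\,\tr_{\pi_D}\,r_0=0 .
\]
So by \eqref{eq:res} each $r_n$ has a lift $q_n:B\to P_n$. Two lifts of $r_{n+c}$
differ by $\delta y$ for some $y:B\to K_{n+c}[-1]$. Omitting shifts, the same
theorem gives
\[
t^c\delta y=\delta\sigma\eps y .
\]
This is zero. Indeed, if $\Hom_S(B,\bQ[-1])=0$, then $\eps y=0$. If $D=e(S)$, then
$\sigma$ factors through $\tr_\iota$, so that $\delta\sigma=0$.

Hence the lift $p_n=t^cq_{n+c}$ of $r_n$ does not depend on the choice of
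$q_{n+c}$. Choosing $q_{n+c}=tq_{n+c+1}$ shows that $p_n=tp_{n+1}$. Choosing for
the $q_n$ any compatible system of lifts shows that this system is $(p_n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:unit} and \ref{thm:divisor}]
The residues prescribed in (a) are compatible with $t$. For
Theorem \ref{thm:unit} we have $B=\sH$, $D=e(S)$ and $r_0=0$. For
Theorem \ref{thm:divisor} we have $B=\bQ$ and $r_0=\alpha$, and
\eqref{eq:negative} applies. In both cases Proposition \ref{prop:lift} gives a
unique system satisfying (a) and (b).

The two sides of (c) are compatible systems of maps from $\sH_{G_1}$,
respectively $\bQ$, to $P_{2,n}$. By Lemma \ref{lem:res}(1), together with
Lemma \ref{lem:funct}(1), respectively \eqref{eq:sections}, they have the same
residues. So they are equal, by Proposition \ref{prop:lift} for $G_2$.

A comparison functor preserves (a) and (b), by Lemmas \ref{lem:funct}(2) and
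\ref{lem:res}(2). The remaining assertions therefore follow from uniqueness.
\end{proof}

\section{Comparison with earlier work}\label{sec:comp}
The classes of \cite{HK} satisfy (a) and (b), so they are the ones obtained here.
Their relation to the older polylogarithms is explained in \cite[Section 6]{HK}.
We list the sources of the ideas used in this note, and the other approaches.

\begin{enumerate}
\item The closest precedent is \cite[Section 7.1]{HK}, in the tradition of
\cite{BL,Wi}. There the connecting homomorphisms of the unipotent filtration of
$\Log n$ are computed on cohomology sheaves, and the $E_1$-page of the resulting
spectral sequence is recognized as a Koszul complex. That complex is the
counterpart for sheaves of our de Rham complex. The new point is that the motive
$K_n$ itself is such a complex, with a differential visible in the definition of
$\Log n$. This is why no t-structure is needed.
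\item The eigenspace method of \cite[Section 5.4 and Appendix A]{HK} goes back to
\cite{BL} for elliptic curves and to \cite{Ki99} for abelian schemes. It plays no
role here. Multiplication by $N$ enters only in the splitting principle, which is
part of the statement of Theorem \ref{thm:divisor}.
\item For $G=\Gm$ there are geometric constructions of the motivic
polylogarithm, due to Beilinson and Deligne (see \cite{HW}) and to Dupont and
Fres\'an \cite{DF}. They are specific to that group.
\item The exponential is a familiar way to pass from a completed group ring to a
completed symmetric algebra in the topological theory of the logarithm sheaf; see
for instance \cite{BKL}. Its motivic form for constant coefficients is
Theorem \ref{thm:AHP}(1), which over a perfect field is due to Ancona,
Enright-Ward and Huber \cite{AEH}. The homotopy of Lemma \ref{lem:poincare} is
classical, as is the nilpotence argument (the ``ghost lemma'') in
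Section \ref{sec:sheafproof}.
\end{enumerate}

\section{Proof of the vanishing theorem}\label{sec:vanishing}

\subsection{The Poincar\'e lemma}
We work with complexes in $\mathrm{Sh}(S)$. Let $\Omega$ be the de Rham complex of
the sheaf of algebras $\Sym V$. Thus $\Omega^p=\Sym V\otimes\Lambda^pV$, and the
differential $\partial$ is the odd derivation with
$\partial(v\otimes1)=1\otimes v$ and $\partial(1\otimes v)=0$. We give
$\Sym^iV\otimes\Lambda^pV$ the weight $i+p$, which is preserved by $\partial$.

Fix $n\ge0$ and put $W=n+1+2d$. For $m\in\{n,n+1\}$ let $\Omega_m$ be the quotient
of $\Omega$ by all terms of degree $>m$ or of weight $>W$. So
\[
\Omega_m^p=\Bigl(\bigoplus_{i=0}^{W-p}\Sym^iV\Bigr)\otimes\Lambda^pV
\qquad(0\le p\le m),
\]
and here $W-p\ge2d$. Let $\pr:\Omega_m\to\Q$ be the projection to weight $0$.

\begin{lemma}\label{lem:poincare}
The quotient map $\Omega_{n+1}\to\Omega_n$ is chain homotopic to the composite
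$\Omega_{n+1}\xrightarrow{\pr}\Q\subset\Omega_n$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the odd derivation of $\Omega$ with $\kappa(1\otimes v)=v\otimes1$
and $\kappa(v\otimes1)=0$. It preserves the weight and lowers the degree by one.
The derivation $\partial\kappa+\kappa\partial$ is the identity on both copies of
$V$, so it is multiplication by $w$ in weight $w$. Put $h=\kappa/w$ in weight
$w>0$ and $h=0$ in weight $0$. Then $\partial h+h\partial=\id-\pr$ on $\Omega$.

Now regard $h$ as a family of maps $\Omega_{n+1}^p\to\Omega_n^{p-1}$. The identity
remains true in degrees $p\le n$, because it involves only terms of $\Omega_{n+1}$
of degree $\le n+1$ and terms of $\Omega_n$ of degree $\le n$. In degree $n+1$ the
target is zero.
\end{proof}

\subsection{The motivic setting}
We first write out $\Log m$. Let $u$ be the generator of the term $\Q$ of
$[\Q\xrightarrow{x}\pi^*V]$. As $\pi^*V$ sits in odd degree, the term of degree
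$p$ of the $m$-th symmetric power consists of the sections
\[
\frac{u^{m-p}}{(m-p)!}\,\eta,\qquad\eta\in\pi^*\Lambda^pV .
\]
The differential and $t$ are derivations which kill $\pi^*V$ and send $u$ to $x$
and to $1$, respectively. Therefore
\[
\Log m=\bigl[\Q\xrightarrow{\ x\ }\pi^*V\xrightarrow{\ x\wedge\ }\cdots
\xrightarrow{\ x\wedge\ }\pi^*\Lambda^mV\bigr],
\]
and $t$ omits the last term.

Since $\partial\bigl(\frac{x^i}{i!}\otimes\eta\bigr)
=\frac{x^{i-1}}{(i-1)!}\otimes(x\wedge\eta)$ for $i\ge1$, the formula
\[
\exp:\Log m\longrightarrow\pi^*\Omega_m,\qquad
\eta\longmapsto\sum_{i=0}^{W-p}\frac{x^i}{i!}\otimes\eta
\quad(\eta\in\pi^*\Lambda^pV)
\]
defines a morphism of complexes in $\mathrm{Sh}(G)$.

\begin{prop}\label{prop:exp}
For $m\in\{n,n+1\}$, the adjoint $K_m\to\Omega_m$ of $\exp$ is an isomorphism in
$\DA(S)$. It carries $\eps$ to $\pr$, and $t:K_{n+1}\to K_n$ to the quotient map.
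\end{prop}
\begin{proof}
The second sentence follows by adjunction from the same compatibilities for
$\exp$, which are visible in its formula.

A morphism of complexes respects their filtrations by degree. These filtrations
are finite and give exact triangles, so it suffices to show that the adjoint of
$\exp$ is an isomorphism on each term. In degree $p$, the projection formula turns
this adjoint into
\[
\Phi\otimes\id:\ M(G)\otimes\Lambda^pV\longrightarrow
\Bigl(\bigoplus_{i=0}^{W-p}\Sym^iV\Bigr)\otimes\Lambda^pV ,
\]
where the $i$-th component of $\Phi$ is adjoint to $x^i/i!$. As $W-p\ge2d$,
Theorem \ref{thm:AHP}(1) says that $\Phi$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing} for motives]
By Proposition \ref{prop:exp} and Lemma \ref{lem:poincare}, the map
$t:K_{n+1}\to K_n$ equals $s\eps$ for some $s:\bQ\to K_n$. By
\eqref{eq:relations}, $s=s\eps\sigma=t\sigma=\sigma$.
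\end{proof}

\subsection{The sheaf theoretic settings}\label{sec:sheafproof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing} for sheaves]
By Lemma \ref{lem:funct}(2), comparison functors preserve $K_n$, $t$, $\eps$ and
$\sigma$. Applying $R_\ell$ and $R_B$ to the motivic identity $t=\sigma\eps$
settles the $\ell$-adic and the analytic case.

In the Hodge setting put $\theta=t-\sigma\eps:K_{n+1}\to K_n$. The forgetful
functor kills $\theta$, so $\theta$ is zero on all cohomology sheaves. Consequently
the restriction of $\theta$ to $\tau_{\le k}K_{n+1}$ factors through
$\tau_{\le k-1}K_n$, for every $k$. All $K_n$ are concentrated in degrees
$[-2d,0]$, because $R^i\pi_!$ of a sheaf vanishes unless $0\le i\le2d$. Hence
$\theta^{2d+1}=0$. By \eqref{eq:relations}, $\theta^{2d+1}=t^{2d+1}-\sigma\eps$.
\end{proof}

\begin{rem}
A realization in Hodge modules commuting with the six functors has since been
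constructed by Tubach \cite{Tu}. It could replace the last paragraph. We have
argued directly in order to use nothing that was not available to \cite{HK}.
\end{rem}

\end{document}
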